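\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp approximation of populations]{Sharp approximation of populations on a habitat with large carrying capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 60J80, 60F05}
\keywords{population dynamics, branching processes, coupling, central limit theorem, local limit theorem}

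\begin{abstract}
A population founded by one individual on a habitat with carrying capacity $K$ reaches a density which is close to a nonlinear function of a Galton-Watson martingale limit. Bauman, Chigansky and Klebaner bounded the error by $O_\P(K^{-1/2}\log K)$ and asked whether the logarithm can be removed and whether there is a central limit theorem. We answer both questions. For their coupling the exact order is $(K^{-1}\log K)^{1/2}$. If the initial reproduction is not deterministic, the best order among adapted couplings is $K^{-1/2}$. In both cases we find a mixed normal limit. Among all couplings, under a further nondegeneracy condition, the best order is $K^{-1}$: the population size is approximated to within a bounded number of individuals.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

A colony in a new habitat multiplies freely at first and slows down as resources become scarce. A standard description is the Markov chain
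$$
Z_n=\sum_{j=1}^{Z_{n-1}}\xi_{n,j},\quad n\in\mathbb N,
$$
in which reproduction depends on the density $\overline Z_n=Z_n/K$ relative to the carrying capacity $K$. Given the past, the offspring numbers $\xi_{n,j}$ are independent with distribution $p(\overline Z_{n-1})$, where $p(x)=(p_\ell(x),\ell\in\mathbb Z_+)$, $x\in\Real_+$, is a fixed family of laws. We write $F_x$, $m(x)$, $\sigma^2(x)$ and $m_2(x)$ for the distribution function, mean, variance and second moment of $p(x)$, and put
$$
f(x)=xm(x),\qquad \rho=m(0)>1 .
$$

\subsection{Large initial colony}

If $\overline Z_0\to x_0>0$ as $K\to\infty$, then $\overline Z_n$ tends to the iterate $f^n(x_0)$ for each fixed $n$. The fluctuations are Gaussian and of order $K^{-1/2}$, see \cite{KN94}.

\subsection{Small initial colony}

From now on $Z_0=1$. The density then becomes visible only around generation $n_1=[\log_\rho K]$, where $[\cdot]$ is the integer part, and it retains the randomness of the first generations. Let $Y$ be the Galton-Watson process with $Y_0=1$ and offspring law $p(0)$, let $\overline Y_n=Y_n/K$, and define
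$$
W=\lim_{n\to\infty}\rho^{-n}Y_n,\qquad H(x)=\lim_{n\to\infty}f^n(x/\rho^n),\qquad \lambda_K=\rho^{n_1}/K\in(1/\rho,1].
$$
Our subject is the error
$$
R_K:=\overline Z_{n_1}-H(\lambda_KW).
$$
Chigansky, Jagers and Klebaner \cite{ChJK18,ChJK19} proved that $R_K\to0$ in probability. Continuous time counterparts appear in \cite{BHKK,BChK,BEM}. The best rate we know of is the following.\footnote{We write $X_K=O_\P(\eps_K)$ if $X_K/\eps_K$ is bounded in probability as $K\to\infty$, and $X_K=o_\P(\eps_K)$ if it tends to zero in probability.}

\begin{theorem}[Bauman, Chigansky and Klebaner \cite{BCK}]\label{thm:old}
Under assumptions \eqref{a1}--\eqref{a3} and the monotone coupling \eqref{mono} below, $R_K=O_\P(K^{-1/2}\log K)$.
\end{theorem}

The authors of \cite{BCK} point to the benchmark $K^{-1/2}$, which comes from Heyde's central limit theorem for $Y$ \cite{H70}. They leave open whether the factor $\log K$ can be avoided and whether $R_K$ obeys a central limit theorem.

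\subsection{This paper's contribution}

The error $R_K$ depends on how $Z$ and $Y$ are placed on one probability space. We determine its exact order in three settings.
\begin{enumerate}
\item For the coupling of \cite{BCK} the order is $(K^{-1}\log K)^{1/2}$, with a mixed normal limit (Theorem \ref{thm:A}). For this coupling the logarithm can be reduced but not removed.
\item If $\sigma(0)>0$, the best order among couplings built generation by generation is $K^{-1/2}$, again with a mixed normal limit (Theorem \ref{thm:B}).
\item If also $f'\ne0$ almost everywhere, the best order among all couplings is $K^{-1}$. For aperiodic offspring laws one can even arrange that $Z_{n_1}=[KH(\lambda_KW)]$ with probability tending to one (Theorem \ref{thm:C}).
\end{enumerate}
No moments beyond the second are needed. Neither of the two nondegeneracy conditions can be omitted, see Examples \ref{ex:pcr} and \ref{ex:flat}.

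We start from the idea of \cite{BCK} to compare $\overline Z_n$ with $H(\overline Y_n)$ in every generation. The new step behind the last two results is that the discrepancy created in one generation can be hidden in the much larger reproduction noise of that generation. This keeps $Z_n-KH(\overline Y_n)$ bounded until the population is a small fraction of $K$. In related models, the population and the untransformed branching process are known to coincide up to sizes $o(K^{1/2})$ \cite{BD} and, by total variation estimates, up to sizes $o(K^{2/3})$; see \cite{B10} and also \cite{BU,BHKK}. We use two further classical tools: extraction of a Bernoulli part from a lattice sum \cite{Min,McD}, and Davydov's convergence in variation of image measures \cite{Dav}. The versions we need are proved below.

\section{The main results}

Assumptions \eqref{a1}--\eqref{a3} are those of \cite{BCK} and are in force throughout.

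\begin{enumerate}
\addtolength{\itemsep}{0.4\baselineskip}
\renewcommand{\theenumi}{a\arabic{enumi}}
\item\label{a1} $F_x(t)\le F_y(t)$ for all $t$ whenever $x\le y$.
\item\label{a2} The function $m_2$ is Lipschitz with constant $L$.
\item\label{a3} The derivatives $f'$ and $f''$ are continuous and bounded, and $\|f'\|_\infty=f'(0)=\rho$.
\end{enumerate}
One more condition is used only to identify the limit law in Theorem \ref{thm:A}.
\begin{enumerate}
\renewcommand{\theenumi}{a\arabic{enumi}}
\setcounter{enumi}{3}
\item\label{a4} The derivatives $\dot F(t)=\partial_xF_x(t)|_{x=0}$, $t\in\mathbb Z_+$, exist, and $m_2$ can be differentiated termwise at zero: $-m_2'(0)=\sum_{t\ge0}(2t+1)\dot F(t)$.
\end{enumerate}
We write $N$ for a standard normal variable independent of $W$, and set
$$
b=-m'(0)=-\tfrac12f''(0)\ge0,\qquad \tau^2=\var(W)=\frac{\sigma^2(0)}{\rho(\rho-1)}.
$$

A \emph{coupling} is a construction of $Z$ and $Y$ on a common space for each $K$. It is \emph{adapted} if $Z$ and $Y$ are both Markov chains, with their own transition probabilities, relative to one filtration $(\G_n)$. An example is the \emph{monotone coupling} of \cite{BCK},
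\begin{equation}\label{mono}
Z_n=\sum_{j=1}^{Z_{n-1}}F^{-1}_{\overline Z_{n-1}}(U_{n,j}),\qquad Y_n=\sum_{j=1}^{Y_{n-1}}F_0^{-1}(U_{n,j}),
\end{equation}
where the $U_{n,j}$ are i.i.d.\ uniform on $[0,1]$. Under it $Z_n\le Y_n$ for all $n$.

We say that $R_K$ is \emph{at least of order} $\eps_K$ if
\begin{equation}\label{lower}
\lim_{t\downarrow0}\liminf_{K\to\infty}\P\big(|R_K|>t\eps_K\big)\ge\P\big(WH'(\lambda W)\ne0\big)
\end{equation}
along every sequence $K\to\infty$ with $\lambda_K\to\lambda$. The right hand side is positive if $\sigma(0)>0$, because $H'(0)=1$ and $W$ has a positive density on $(0,\infty)$. It is also positive if $f'>0$, by \eqref{Heq} below.

\begin{theorem}\label{thm:A}
Consider the monotone coupling.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that for all $K\ge\rho$
$$
\E\max_{n\le n_1}\big|\overline Z_n-H(\rho^nW/K)\big|\le C\sqrt{K^{-1}\log K}.
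$$
In particular, $R_K=O_\P\big(\sqrt{K^{-1}\log K}\big)$.
\item[(ii)] If $b>0$, then $R_K$ is at least of order $\sqrt{K^{-1}\log K}$.
\item[(iii)] If \eqref{a4} holds and $K\to\infty$ with $\lambda_K\to\lambda$, then
$$
\Big(W,\ \sqrt{K/\log_\rho K}\;R_K\Big)\xrightarrow{d}\big(W,\ \kappa\,\lambda WH'(\lambda W)\,N\big),
$$
where
$$
\kappa^2=\frac{v+b\tau^2}{2\rho^2},\qquad v=\sum_{s,t\ge0}\dot F(s\wedge t)\one_{\{F_0(s)=F_0(t)\}} .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The diagonal terms of $v$ sum to $b$. Hence $v\ge b$, with equality if $p_\ell(0)>0$ for all $\ell\ge1$. The factor $1/2$ in $\kappa^2$ appears because $Z$ and $Y$ typically coincide during the first half of the $n_1$ generations.
\end{remark}

For the next result put $g(y)=\sigma(H(y))\sqrt{H(y)}-\sigma(0)H'(\rho y)\sqrt y$ and
\begin{equation}\label{V}
V(x)=\tau^2xH'(x)^2+\sum_{j=1}^\infty g(x\rho^{-j})^2\prod_{i=1}^{j-1}f'\big(H(x\rho^{-i})\big)^2 .
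\end{equation}

\begin{theorem}\label{thm:B}
Suppose that $\sigma(0)>0$.
\begin{enumerate}
\item[(i)] There are an adapted coupling and a constant $D$ such that
$$
\gamma_k:=\limsup_{K\to\infty}\P\Big(\max_{n\le n_1-k}\big|Z_n-KH(\overline Y_n)\big|>D\Big)\xrightarrow[k\to\infty]{}0 .
$$
\item[(ii)] There is an adapted coupling under which $R_K=O_\P(K^{-1/2})$ and, as $K\to\infty$ with $\lambda_K\to\lambda$,
$$
\big(W,\ \sqrt K\,R_K\big)\xrightarrow{d}\big(W,\ \sqrt{V(\lambda W)}\,N\big).
$$
\item[(iii)] Under every adapted coupling, $R_K$ is at least of order $K^{-1/2}$.
\end{enumerate}
\end{theorem}

The lower bound in (iii) comes from the randomness of $Y$ after generation $n_1$, which an adapted coupling cannot anticipate. It therefore does not limit how close the \emph{laws} of $\overline Z_{n_1}$ and $H(\lambda_KW)$ can be.

\begin{theorem}\label{thm:C}
Suppose that $\sigma(0)>0$ and that $f'\neq0$ Lebesgue almost everywhere.
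\begin{enumerate}
\item[(i)] There is a coupling under which $R_K=O_\P(K^{-1})$.
\item[(ii)] Under every coupling, $R_K$ is at least of order $K^{-1}$.
\item[(iii)] Suppose also that for each $x>0$ the differences of points in the support of $p(x)$ have greatest common divisor one. Then the total variation distance satisfies
$$
\tv\big(Z_{n_1},[KH(\lambda_KW)]\big)\xrightarrow[K\to\infty]{}0 .
$$
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:pcr}
In the binary splitting model of \cite{ChJK18}, $p_2(x)=1-p_1(x)=c/(1+x)$ with $0<c\le1$. Assumptions \eqref{a1}--\eqref{a4} hold, $f'>0$, and
$$
\rho=1+c,\qquad v=b=c,\qquad \tau^2=\frac{1-c}{1+c},\qquad \kappa^2=\frac{c}{(1+c)^3}.
$$
For $c<1$ all our results apply. For $c=1$ we have $W=1$, so the law of $R_K$ does not depend on the coupling, and $\sqrt{K/\log_2K}\,R_K$ is asymptotically normal with variance $\lambda^2H'(\lambda)^2/8>0$. Thus under \eqref{a1}--\eqref{a3} alone, no choice of coupling improves the rate in Theorem \ref{thm:A}.
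\end{example}

\begin{example}
In the geometric and Ricker examples of \cite{BCK}, the function $f$ is real analytic and not constant, and \eqref{a4} holds. All our results apply to the geometric model. They also apply to the Ricker model when $p(0)$ is nondegenerate and has finite variance, provided, for Theorem \ref{thm:C}(iii), that its support has greatest common divisor one.
\end{example}

\begin{example}\label{ex:flat}
Let $p(x)$ be Poisson with mean $f(x)/x$, where $f$ is smooth and concave, $f(0)=0$, and $f=1$ on $[1/2,\infty)$. Then $H(x)=1$ for large $x$, so $\P(H(\lambda_KW)=1)$ is bounded away from zero. Since $Z_{n_1}$ is conditionally Poisson, $\P(|Z_{n_1}-K|\le t\sqrt K)\le Ct+o(1)$. Hence no coupling gives $R_K=o_\P(K^{-1/2})$, and Theorem \ref{thm:C} needs a condition on $f'$.
\end{example}

\section{Proof of Theorem \ref{thm:A}}

We first collect estimates for $H$ and for one generation. We then derive a recursion for the error, bound its solution, and reduce it to a sum of conditionally independent variables. The letters $C$ and $c$ denote positive constants which do not depend on $K$ or $n$ and may change between occurrences.

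\subsection{Properties of $H$}

It is proved in \cite[Section 3.1]{BCK} that under \eqref{a3} the limit $H$ exists, is twice continuously differentiable, and satisfies $H(0)=0$ and
\begin{equation}\label{Heq}
H(\rho x)=f(H(x)),\qquad H'(x)=\prod_{j=1}^\infty\rho^{-1}f'\big(H(x\rho^{-j})\big).
\end{equation}
Thus $H'(0)=1$ and $|H'|\le1$. Differentiating the first identity twice gives
$$
\rho^2H''(\rho x)=f''(H(x))H'(x)^2+f'(H(x))H''(x).
$$
The maximum $M$ of $|H''|$ over any interval $[0,a]$ therefore satisfies $\rho^2M\le\|f''\|_\infty+\rho M$. Hence $H''$ is bounded, and
\begin{equation}\label{Hest}
0\le x-H(x)\le Cx^2,\qquad 0\le1-H'(x)\le C(x\wedge1).
\end{equation}
Also $H''(0)=-2b_0$, where $b_0:=b/(\rho(\rho-1))$. We will use the rescaled maps $f_K(z)=Kf(z/K)$ and $H_K(y)=KH(y/K)$. They are Lipschitz with constants $\rho$ and $1$, and $f_K(H_K(y))=H_K(\rho y)$.

\subsection{The auxiliary Galton-Watson process}

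Let $W_n=\rho^{-n}Y_n$. Recall from \cite{AN} that $\E Y_n^2\le C\rho^{2n}$, that $\E(W-W_n)^2=\tau^2\rho^{-n}$, and that $\{W=0\}$ is a.s.\ the extinction event. Also $W^*=\sup_nW_n<\infty$ a.s.

To describe one generation, let $U_j$ be i.i.d.\ uniform and $\xi_j(x)=F_x^{-1}(U_j)$. For $x\le x'$ we have $\xi_j(x)\ge\xi_j(x')\ge0$, so
\begin{equation}\label{lip}
\E\big(\xi_j(x)-\xi_j(x')\big)^2\le m_2(x)-m_2(x')\le L|x-x'|.
\end{equation}
Since these variables are integers, $L|x-x'|$ also bounds $\P(\xi_j(x)\ne\xi_j(x'))$ and $|m(x)-m(x')|$. In particular $\sigma^2$ is bounded and Lipschitz. Put
$$
S(z)=\sum_{j\le z}\xi_j(z/K),\qquad T(y)=\sum_{j\le y}\xi_j(0),
$$
and let $\alpha(z)=S(z)-f_K(z)$ and $\beta(y)=T(y)-\rho y$ be the centred sums. Applying \eqref{lip} to the indices common to two sums, and bounding the variance of every other term by $m_2(0)$, we get
\begin{align}
\E\big(\alpha(z)-\beta(y)\big)^2&\le C\big(z^2/K+|y-z|\big),\label{ab}\\
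\E\big(\alpha(z)-\alpha(z')\big)^2&\le C|z-z'|\big(1+(z\wedge z')/K\big).\label{aa}
\end{align}
Let $\Delta(x)=\xi_1(0)-\xi_1(x)\ge0$.

\begin{lemma}\label{lem:v}
Under \eqref{a4}, $x^{-1}\E\Delta(x)^2\to v$ as $x\to0$, and
$$
\lim_{A\to\infty}\limsup_{x\to0}x^{-1}\E\big(\Delta(x)^2;\Delta(x)>A\big)=0 .
$$
\end{lemma}

\begin{proof}
We have $\Delta(x)=\sum_{t\ge0}I_t$ with $I_t=\one_{\{F_0(t)<U_1\le F_x(t)\}}$. Let $\dot F_x(t)=(F_x(t)-F_0(t))/x\ge0$. Then
$$
x^{-1}\E I_sI_t=x^{-1}\big(F_x(s\wedge t)-F_0(s\vee t)\big)^+\le\dot F_x(s\vee t),
$$
and the left hand side tends to $\dot F(s\wedge t)\one_{\{F_0(s)=F_0(t)\}}$. The sum of the majorants over $s$ and $t$ is $\sum_t(2t+1)\dot F_x(t)=(m_2(0)-m_2(x))/x$. By \eqref{a4} and Scheff\'e's lemma the majorants converge in $\ell^1$, which gives the first claim. If $A$ is an integer and $\Delta(x)\ge2A$, then $\Delta(x)\le2\sum_{t\ge A}I_t$. Hence
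$$
x^{-1}\E\big(\Delta(x)^2;\Delta(x)\ge2A\big)\le4\sum_{t\ge A}(2t+1)\dot F_x(t),
$$
which gives the second claim.
\end{proof}

\subsection{The approximation}

For any coupling define
$$
\delta_n=Z_n-H_K(Y_n),\qquad \alpha_n=Z_n-f_K(Z_{n-1}),\qquad \beta_n=Y_n-\rho Y_{n-1}.
$$
Expanding $H_K(Y_n)$ around $\rho Y_{n-1}$ and using $H_K(\rho y)=f_K(H_K(y))$, we obtain
\begin{equation}\label{rec}
\delta_n=a_n\delta_{n-1}+\mu_n-r_n,
\end{equation}
where $|r_n|\le C\beta_n^2/K$ and
$$
a_n=\int_0^1f'\big(H(\overline Y_{n-1})+t\delta_{n-1}/K\big)dt,\qquad \mu_n=\alpha_n-H'(\rho\overline Y_{n-1})\beta_n .
$$
Note that $|a_n|\le\rho$ and $\E|r_n|\le C\rho^n/K$. Under an adapted coupling, $a_n$ is predictable and $\mu_n$ is a martingale difference.

For the rest of this section we use the monotone coupling, with filtration $(\F_n)$. Since $0\le\rho z-f_K(z)\le Cz^2/K$,
$$
\E(Y_n-Z_n)\le\rho\,\E(Y_{n-1}-Z_{n-1})+C\rho^{2n}/K,
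$$
and therefore
\begin{equation}\label{gap}
\P(Z_n\ne Y_n)\le\E(Y_n-Z_n)\le C\rho^{2n}/K .
\end{equation}
Put $u_n=\rho^{-n}\delta_n$, $\Pi_{i,n}=\prod_{j=i+1}^n(a_j/\rho)$ and $\eps_K=\sqrt{n_1/K}$.

\begin{lemma}\label{lem:u}
For $0\le i\le n\le n_1$,
$$
\E|u_n-\Pi_{i,n}u_i|\le C\sqrt{(n-i)/K}\qquad\text{and}\qquad\E|u_n|\le C\eps_K .
$$
\end{lemma}

\begin{proof}
By \eqref{Hest}, $(1-H'(x))^2\le Cx$. Together with \eqref{ab} and \eqref{gap} this gives
$$
\E\mu_n^2\le2\E(\alpha_n-\beta_n)^2+C\E(\overline Y_{n-1}Y_{n-1})\le C\rho^{2n}/K .
$$
Write $u_n-\Pi_{i,n}u_i=u_n'-u_n''$, where $u_i'=u_i''=0$ and
$$
u_j'=(a_j/\rho)u_{j-1}'+\rho^{-j}\mu_j,\qquad u_j''=(a_j/\rho)u_{j-1}''+\rho^{-j}r_j .
$$
The two terms in $u_j'$ are orthogonal, so $\E(u_j')^2\le\E(u_{j-1}')^2+C/K$. Also $\E|u_j''|\le\E|u_{j-1}''|+C/K$. This proves the first bound. The second follows with $i=0$, because $|u_0|\le C/K$.
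\end{proof}

Since $H$ is $1$-Lipschitz,
$$
\E\big|\overline Z_n-H(\rho^nW/K)\big|\le K^{-1}\rho^n\big(\E|u_n|+\E|W_n-W|\big)\le CK^{-1}\big(\rho^n\eps_K+\rho^{n/2}\big).
$$
Summing over $n\le n_1$ proves (i). We also record that
\begin{equation}\label{Ru}
R_K=\lambda_Ku_{n_1}+O_\P(K^{-1/2}).
\end{equation}

\subsection{The fluctuations}

Let $k=[\sqrt{n_1}]$ and
$$
\nu_0=[n_1/2]-k,\qquad \nu_1=[n_1/2]+k,\qquad \nu_2=n_1-k .
$$

\subsubsection{Contribution of the early generations}
By \eqref{gap}, $\P(Z_{\nu_0}\ne Y_{\nu_0})\le C\rho^{-2k}\to0$. If $Z_{\nu_0}=Y_{\nu_0}$, then \eqref{Hest} gives $|u_{\nu_0}|\le C\rho^{-\nu_0}Y_{\nu_0}^2/K=O_\P(K^{-1/2})$. Lemma \ref{lem:u} now yields
\begin{equation}\label{early}
u_{\nu_1}=O_\P\big(\sqrt{k/K}\big)=o_\P(\eps_K).
\end{equation}

\subsubsection{Contribution of the last generations}
For $1\le j\le k$,
$$
\E\big|a_{n_1-j+1}-f'(H(\lambda_KW\rho^{-j}))\big|\le C\,\E\big(|\delta_{n_1-j}|/K+|\overline Y_{n_1-j}-\lambda_KW\rho^{-j}|\big)\le C\eps_K .
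$$
All factors in $\Pi_{\nu_2,n_1}$ and in the product \eqref{Heq} have modulus at most one. The factors with $j>k$ in \eqref{Heq} multiply to $H'(x\rho^{-k})$. Hence
$$
\E\big|\Pi_{\nu_2,n_1}-H'(\lambda_KW)\big|\le Ck\eps_K+C\rho^{-k}\to0,
$$
and by Lemma \ref{lem:u}
\begin{equation}\label{late}
u_{n_1}=H'(\lambda_KW)u_{\nu_2}+o_\P(\eps_K).
\end{equation}

\subsubsection{Contribution of the intermediate generations}
Until the end of this section, sums over $n$ run over $\nu_1<n\le\nu_2$. By \eqref{rec},
\begin{multline*}
u_{\nu_2}-u_{\nu_1}-\sum_n\rho^{-n}(\alpha_n-\beta_n)\\
=\sum_n(a_n/\rho-1)u_{n-1}+\sum_n\rho^{-n}\big(1-H'(\rho\overline Y_{n-1})\big)\beta_n-\sum_n\rho^{-n}r_n .
\end{multline*}
Both $|a_n/\rho-1|$ and $|1-H'(\rho\overline Y_{n-1})|$ are at most $CW^*\rho^n/K$. The three sums on the right are therefore $O_\P(\rho^{-k}\eps_K)$, $O_\P(K^{-1/2})$ and $O_\P(n_1/K)$. Each is $o_\P(\eps_K)$.

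Next, by Lemma \ref{lem:u},
$$
\E\sum_nK\rho^{-2n}|\delta_{n-1}|\le CK\rho^{-\nu_1}\eps_K\le C\sqrt{n_1}\,\rho^{-k}\to0 .
$$
Moreover $Y_n-Z_n=Y_n-H_K(Y_n)-\delta_n$, where $x-H(x)=(b_0+o(1))x^2$ as $x\to0$, and $\max_{n\le\nu_2}\overline Y_n\le W^*\rho^{-k}$. It follows that, uniformly in $\nu_1\le n<\nu_2$,
\begin{equation}\label{lln}
K\rho^{-2n}(Y_n-Z_n)=b_0W^2+o_\P(1),\qquad \rho^{-n}Z_n=W+o_\P(1).
\end{equation}

The joint law of $(Z,Y)$ does not change if, in \eqref{mono}, the terms of $Y_n$ with $j>Z_{n-1}$ are drawn from a second, independent array $U'_{n,1},U'_{n,2},\dots$ We adopt this version and include both arrays in $\F_n$. Let $\widetilde\Delta_{n,j}(x)$ and $\widetilde\eta_{n,j}$ be the centred versions of $F_0^{-1}(U_{n,j})-F_x^{-1}(U_{n,j})$ and $F_0^{-1}(U'_{n,j})$. Then
$$
\alpha_n-\beta_n=-\sum_{j\le Z_{n-1}}\widetilde\Delta_{n,j}(\overline Z_{n-1})-\sum_{j\le Y_{n-1}-Z_{n-1}}\widetilde\eta_{n,j}.
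$$
We replace the random parameters by values known at time $\nu_1$. For $w\ge0$ put $z_n=[\rho^{n-1}w]$, $e_n=[b_0z_n^2/K]$ and
$$
X_n(w)=-\sum_{j\le z_n}\widetilde\Delta_{n,j}(z_n/K)-\sum_{j\le e_n}\widetilde\eta_{n,j},\qquad \Sigma_K(w)=\sum_nc_nX_n(w),
$$
where $c_n=\rho^{-n}/\eps_K$. For $w=W_{\nu_1}$, the variables $\rho^{-n}(\alpha_n-\beta_n-X_n(w))$ are martingale differences. By \eqref{lip}, their conditional variances are at most
$$
C\rho^{-2n}\Big(K^{-1}(Z_{n-1}+z_n)|Z_{n-1}-z_n|+|Y_{n-1}-Z_{n-1}-e_n|\Big).
$$
By \eqref{lln} this is $o_\P(1/K)$ uniformly in $n$. Rounding is harmless here, since $K\rho^{-2n}\le C\rho^{-2k}$. The conditional variances thus sum to $o_\P(\eps_K^2)$, and by Lenglart's inequality the martingale is $o_\P(\eps_K)$. Combining this with \eqref{Ru}, \eqref{early} and \eqref{late}, we get
\begin{equation}\label{repr}
R_K/\eps_K=\lambda_KH'(\lambda_KW)\,\Sigma_K(W_{\nu_1})+o_\P(1).
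\end{equation}
The random function $\Sigma_K(\cdot)$ is independent of $W_{\nu_1}$, and $W_{\nu_1}-W\to0$ in probability.

\subsubsection{The limit law}
For nonrandom $w$, $\Sigma_K(w)$ is a sum of independent centred variables with total variance at most $Cw^2$. Let $w=w_K\to w_0>0$. Then $\max_nc_n\to0$ and $\max_nz_n/K\to0$. Since $\nu_2-\nu_1\sim n_1/2$,
\begin{equation}\label{weights}
\sum_nc_n^2\frac{z_n^2}{K}\to\frac{w_0^2}{2\rho^2},\qquad \sum_nc_n^2e_n\to\frac{b_0w_0^2}{2\rho^2}.
\end{equation}
Assume \eqref{a4}. As $\E\Delta(x)\le Lx$, Lemma \ref{lem:v} gives $\var\,\Delta(x)=(v+o(1))x$. Thus the variance of $\Sigma_K(w_K)$ tends to $(v+b_0\sigma^2(0))w_0^2/(2\rho^2)=\kappa^2w_0^2$. Lindeberg's condition follows from \eqref{weights}, the second part of Lemma \ref{lem:v} and square integrability of $\widetilde\eta_{n,j}$. Hence $\Sigma_K(w_K)\xrightarrow{d}\kappa w_0N$, which is also true when $w_0=0$. Conditioning on $W_{\nu_1}$ gives $(W,\Sigma_K(W_{\nu_1}))\xrightarrow{d}(W,\kappa WN)$, and \eqref{repr} proves (iii).

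For (ii), drop \eqref{a4} and assume $b>0$. Let $A=4L/b$. For small $x$ we have $\E\Delta(x)\ge bx/2$, while $\E(\Delta(x);\Delta(x)>A)\le Lx/A=bx/4$. Hence $\P(1\le\Delta(x)\le A)\ge cx$. Since also $\P(\Delta(x)=0)\ge1/2$, for $|s|\le1/A$
$$
\big|\E e^{is\Delta(x)}\big|^2\le1-\E\big(1-\cos s\Delta(x);\,1\le\Delta(x)\le A\big)\le1-cxs^2 .
$$
By \eqref{weights}, $\limsup_K|\E e^{it\Sigma_K(w_K)}|\le e^{-cw_0^2t^2}$ for every $t$. Every weak limit of the tight sequence $\Sigma_K(w_K)$ thus has a density bounded by $C/w_0$. Consequently
$$
\lim_{t\downarrow0}\limsup_{K\to\infty}\P\big(W>0,\ |\Sigma_K(W_{\nu_1})|\le t\big)=0,
$$
and \eqref{lower} follows from \eqref{repr}. \qed

\section{Proof of Theorem \ref{thm:B}}

We construct a coupling of one generation which keeps $\delta_n$ bounded, with a failure probability that is summable over the generations. In the last few generations we switch to a quantile coupling of the totals. Throughout, $\sigma(0)>0$.

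\subsection{Coupling of one generation}

\begin{lemma}\label{lem:step}
There are constants $C$ and $D$ with the following property. For all $K$ and all integers $y\ge1$, $z\ge0$ with $|z-H_K(y)|\le D$, there is a pair $(S',T')$ with the marginal laws of $S(z)$ and $T(y)$ such that
$$
\P\big(|S'-H_K(T')|>D\big)\le C\big(y^{-1/2}+(y/K)^{1/2}\big).
$$
\end{lemma}

\begin{proof}
Choose $\ell_0<\ell_1$ in the support of $p(0)$ and set $h=\ell_1-\ell_0$, $D=h+1$. By enlarging $C$ we may assume that $y$ is large and $y/K$ is small. Then $y/2\le z\le2y$ and $a:=H'(\rho y/K)\in[1/2,1]$. Write $S=S(z)$, $T=T(y)$, and let
$$
\Lambda(t)=H_K(\rho y)+a(t-\rho y).
$$
We have $S-\Lambda(T)=f_K(z)-f_K(H_K(y))+\alpha(z)-\beta(y)+(1-a)\beta(y)$ and $|y-z|\le D+Cy^2/K$. Hence by \eqref{Hest} and \eqref{ab}
\begin{equation}\label{L2}
\E\big(S-\Lambda(T)\big)^2\le C(1+y^2/K).
\end{equation}

Since $0\le F_x-F_0\le Lx$, there are fixed disjoint intervals $B_0,B_1\subset[0,1]$ of equal length $\theta>0$ such that $F_x^{-1}=\ell_i$ on $B_i$ for all small $x$. Let
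$$
I=\{j\le y\wedge z:U_j\in B_0\cup B_1\},\qquad J=|I|,
$$
and let $\mathcal H$ be generated by $I$ and the $U_j$ with $j\notin I$. Then
$$
S=\E(S|\mathcal H)+hM,\qquad T=\E(T|\mathcal H)+hM,
$$
where, given $\mathcal H$, the variable $M+J/2$ is binomial with parameters $J$ and $1/2$.

Let $\Theta$ be independent and uniform on $[-1/2,1/2]$. Given $\mathcal H$, the variable $G=h(M+\Theta)$ has a symmetric unimodal density $\psi\le(J+1)^{-1/2}$. For such a density
$$
\tv(G,G+s)\le|s|\,\|\psi\|_\infty,\qquad \tv(G,aG)\le1-a .
$$
The first bound holds because $\psi$ has variation $2\|\psi\|_\infty$. The second holds because $\min\big(\psi(t),a^{-1}\psi(t/a)\big)\ge\psi(t/a)$, and the last function has integral $a$. Now
$$
S+h\Theta=\E(S|\mathcal H)+G,\qquad \Lambda(T+h\Theta)=\E(\Lambda(T)|\mathcal H)+aG .
$$
Since $J$ is binomial with parameters $y\wedge z$ and $2\theta$, we have $\E(J+1)^{-1}\le C/y$. Averaging over $\mathcal H$ and using the Cauchy-Schwarz inequality and \eqref{L2}, we obtain
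\begin{align*}
\tv\big(S+h\Theta,\Lambda(T+h\Theta)\big)&\le1-a+\E\frac{|\E(S-\Lambda(T)|\mathcal H)|}{\sqrt{J+1}}\\
&\le C\big(y^{-1/2}+(y/K)^{1/2}\big).
\end{align*}

Take a maximal coupling of these two laws. Extend it, by conditional distributions, to copies $(S',\Theta')$ of $(S,\Theta)$ and $(T',\Theta'')$ of $(T,\Theta)$. When $S'+h\Theta'=\Lambda(T'+h\Theta'')$, we have $|S'-\Lambda(T')|\le h$. Finally, $|H_K(T')-\Lambda(T')|\le C(T'-\rho y)^2/K$, which exceeds one with probability at most $Cy/K$.
\end{proof}

\subsection{The approximation up to generation $n_1-k$}

Use the monotone coupling for $n\le n_*:=[n_1/3]$. For $n>n_*$, draw $(Z_n,Y_n)$ as in Lemma \ref{lem:step} if $Y_{n-1}\ge1$ and $|\delta_{n-1}|\le D$, and conditionally independently otherwise. This coupling is adapted.

By \eqref{gap}, with probability $1-O(K^{-1/3})$ we have $Z_n=Y_n$ for all $n\le n_*$. On this event $\max_{n\le n_*}|\delta_n|\le C(W^*)^2K^{-1/3}$. If moreover $Y_{n_*}=0$, then $\delta_n=0$ at all later times. Since $\P(Y_{n_*}>0,W=0)\to0$, it remains to treat the event $\{W>0\}$.

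For $A>1$ let $\Gamma_n=\{A^{-1}\le W_i\le A\text{ for all }i\le n\}$. By Lemma \ref{lem:step}, for $n>n_*$,
$$
\P\big(\Gamma_{n-1},\ |\delta_{n-1}|\le D<|\delta_n|\big)\le C\sqrt A\,\big(\rho^{-n/2}+(\rho^n/K)^{1/2}\big).
$$
Summing over $n_*<n\le n_1-k$ gives
$$
\gamma_k\le\P\big(\{W>0\}\setminus\Gamma_\infty\big)+C\sqrt A\,\rho^{-k/2}.
$$
The first term depends only on the law of $Y$ and vanishes as $A\to\infty$. This proves (i).

\subsection{Contribution of the generations after $n_1$}

Consider any adapted coupling and put $\zeta_K=\sqrt K(\lambda_KW-\overline Y_{n_1})$. Then $\E\zeta_K^2\le\tau^2$, and Taylor's formula gives
\begin{equation}\label{split}
\sqrt KR_K=K^{-1/2}\delta_{n_1}-H'(\overline Y_{n_1})\zeta_K+o_\P(1).
\end{equation}
Given $\G_{n_1}$, the variable $\zeta_K$ has the law of $K^{-1/2}\sum_{j\le Y_{n_1}}(W^{(j)}-1)$, where the $W^{(j)}$ are independent copies of $W$. As in \cite{H70}, the classical central limit theorem shows that this conditional law is asymptotically $N(0,\tau^2\overline Y_{n_1})$.

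Fix $a>0$. On the event $\{\overline Y_{n_1}H'(\overline Y_{n_1})^2\ge a^2\}$ we have $Y_{n_1}\ge a^2K$. On this event, the conditional probability that $H'(\overline Y_{n_1})\zeta_K$ lies in any given interval of length $4t$ is therefore at most $Ct/a+o(1)$, uniformly. Since $\delta_{n_1}$ is $\G_{n_1}$-measurable, \eqref{split} yields, as $\lambda_K\to\lambda$,
$$
\liminf_{K\to\infty}\P\big(\sqrt K|R_K|>t\big)\ge\P\big(\lambda WH'(\lambda W)^2>a^2\big)-Ct/a .
$$
Letting $t\to0$ and then $a\to0$ proves (iii).

\subsection{Contribution of the last $k$ generations}

Fix $k$ and define a coupling $\mathcal C_k$ as follows. Up to time $n_1-k$ it is the coupling from (i). At each later time $n$, draw a fresh uniform variable $\Theta_n$, and let $Z_n$ and $Y_n$ be the $\Theta_n$-quantiles of their conditional laws. Let $N_n$ be the $\Theta_n$-quantile of $N(0,1)$.

If $z_K/K\to x\ge0$, then $\alpha(z_K)/\sqrt K\xrightarrow{d}N(0,x\sigma^2(x))$ by Lindeberg's theorem. Indeed, the summands are dominated by $\xi_j(0)+\rho\in L^2$, and $\sigma^2$ is continuous. The quantile functions then converge pointwise on $(0,1)$. The same applies to $\beta$. As $\overline Z_{n-1}$ and $\overline Y_{n-1}$ are bounded in mean, for $n_1-k<n\le n_1$ we get
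$$
\frac{\alpha_n}{\sqrt K}=\sigma(\overline Z_{n-1})\overline Z_{n-1}^{1/2}N_n+o_\P(1),\qquad
\frac{\beta_n}{\sqrt K}=\sigma(0)\overline Y_{n-1}^{1/2}N_n+o_\P(1).
$$

Let $E_K=\{|\delta_{n_1-k}|\le D\}$ and $X=\lambda_KW$. For these $n$ we have $\mu_n=O_\P(\sqrt K)$ and $r_n=O_\P(1)$, so \eqref{rec} gives $\delta_n=O_\P(\sqrt K)$ on $E_K$. Also $\overline Y_{n_1-j}=X\rho^{-j}+o_\P(1)$. Thus on $E_K$, for $1\le j\le k$,
\begin{align*}
a_{n_1-j+1}&=f'(H(X\rho^{-j}))+o_\P(1),\\
K^{-1/2}\mu_{n_1-j+1}&=g(X\rho^{-j})N_{n_1-j+1}+o_\P(1).
\end{align*}
Iterating \eqref{rec} and using \eqref{split}, we find that $\sqrt KR_K=\widetilde R_K+o_\P(1)$ on $E_K$, where
$$
\widetilde R_K=\sum_{j=1}^kg(X\rho^{-j})\prod_{i=1}^{j-1}f'\big(H(X\rho^{-i})\big)N_{n_1-j+1}-H'(X)\zeta_K .
$$
The variables $N_{n_1-k+1},\dots,N_{n_1}$ are i.i.d., $\G_{n_1}$-measurable and independent of $W_{n_1-k}=W+o_\P(1)$. Together with the conditional limit law of $\zeta_K$, this shows that as $\lambda_K\to\lambda$
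$$
(W,\widetilde R_K)\xrightarrow{d}\big(W,\sqrt{V_k(\lambda W)}\,N\big),
$$
where $V_k$ is given by \eqref{V} with the sum stopped at $j=k$.

Since $\sigma(0)>0$, the function $\sigma$ is Lipschitz near zero, and \eqref{Hest} gives $g(y)=O(y^{3/2})$ as $y\to0$. The $j$-th term in \eqref{V} is therefore $O(\rho^{-j})$, locally uniformly in $x$. Hence $V_k\to V$ locally uniformly and $V$ is continuous.

Let $\pi_k(K)$ be the Prokhorov distance between the law of $(W,\sqrt KR_K)$ under $\mathcal C_k$ and the law of $(W,\sqrt{V(\lambda_KW)}N)$. Since $\limsup_K\P(E_K^c)\le\gamma_k$, passing to subsequences on which $\lambda_K$ converges gives
$$
\lim_{k\to\infty}\limsup_{K\to\infty}\pi_k(K)=0 .
$$
For each $K$, use $\mathcal C_k$ with a value $k\le n_1/2$ which minimises $\pi_k(K)$. The distance then tends to zero, which proves (ii). \qed

\section{Proof of Theorem \ref{thm:C}}

By Theorem \ref{thm:B}(i) and the local limit theorem for $Y$, the required approximation of laws holds at time $n_1-k$ up to probability $\gamma_k$. We show that it survives each of the remaining generations.

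For real random variables let $d_t(X,X')$ be the infimum of $\P(|X-X'|>t)$ over all joint laws with the given marginals. For sequences put
$$
\dd(X_K,X_K')=\lim_{t\to\infty}\limsup_{K\to\infty}d_t(X_K,X_K').
$$
This quantity depends only on the laws, and satisfies the triangle inequality by gluing of couplings. It is at most $\limsup_K\tv(X_K,X_K')$, it vanishes if $X_K-X_K'=O_\P(1)$, and it does not increase when $H_K$ is applied to both arguments.

Call a variable $X\ge0$ \emph{regular} if its law is absolutely continuous on $(0,\infty)$; an atom at zero is allowed. The set $\{f'\ne0\}$ has full measure and is a countable union of intervals on which $f$ is a diffeomorphism. Preimages of null sets under $f$ are therefore null. The same holds for $H$, since $H$ is a diffeomorphism near zero and $H(x)=f^j(H(x\rho^{-j}))$. Thus $f$ and $H$ preserve regularity.

\subsection{The local limit theorem}

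We use the theorem of Dubuc and Seneta \cite{DS}, in the form stated in \cite[Sections 1.1--1.2]{FW}. Let $p(0)$ be nondegenerate with finite variance, let $h$ be the greatest common divisor of the differences of points in its support, and let $r$ be the smallest such point. Then $W$ has a continuous positive density $w$ on $(0,\infty)$, and
$$
\rho^n\P(Y_n=y_n)\to h\,w(x)\quad\text{whenever }\ \rho^{-n}y_n\to x>0,\ \ y_n\equiv r^n\!\!\pmod h .
$$
Let $\Theta$ be independent and uniform on $[0,h)$. As $Y_n\equiv r^n\pmod h$, the density of $\rho^{-n}(Y_n+\Theta\one_{\{Y_n>0\}})$ on $(0,\infty)$ converges pointwise to $w$. Its atom at zero converges to $q:=\P(W=0)$. By Scheff\'e's lemma this variable converges to $W$ in total variation. Dilations are continuous in $L^1$, so
\begin{equation}\label{dil}
\tv(\lambda_KW,\lambda W)\to0\quad\text{if }\lambda_K\to\lambda .
\end{equation}
Along such a sequence, therefore, $\dd(Y_{n_1-k},K\lambda\rho^{-k}W)=0$ for each fixed $k$. Applying $H_K$ and Theorem \ref{thm:B}(i), we obtain
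\begin{equation}\label{base}
\dd\big(Z_{n_1-k},KH(\lambda\rho^{-k}W)\big)\le\gamma_k .
\end{equation}

\subsection{Propagation through one generation}

\begin{lemma}\label{lem:prop}
Let $X$ be regular, and let $Q_K$ be $\mathbb Z_+$-valued and independent of $(U_j)$. Then
$$
\dd\big(S(Q_K),Kf(X)\big)\le\dd(Q_K,KX).
$$
\end{lemma}

\begin{proof}
\underline{Step 1}. Take any coupling of $Q_K$ and $X$, independent of $(U_j)$. By \eqref{aa}, on the event $\{|Q_K-KX|\le t\}$ the conditional mean of $|S(Q_K)-S([KX])|$ is at most $C_t\sqrt{1+X}$. Hence
$$
\dd\big(S(Q_K),S([KX])\big)\le\dd(Q_K,KX),
$$
and it suffices to show that $\dd(S([KX]),Kf(X))=0$.

\underline{Step 2}. Fix $M\in\mathbb N$. Let $\widehat\alpha$ be the piecewise linear interpolation of $\alpha$ between the points of $M\mathbb Z_+$, and define the random function
$$
\phi_K(x)=f(x)+\widehat\alpha(Kx)/K .
$$
By \eqref{aa} and the Lipschitz property of $f_K$, we have $S([KX])-K\phi_K(X)=O_\P(1)$. Therefore
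\begin{equation}\label{interp}
\dd\big(S([KX]),Kf(X)\big)\le\limsup_{K\to\infty}\tv\big(\phi_K(X),f(X)\big).
\end{equation}
Moreover $\phi_K(0)=f(0)=0$ and, again by \eqref{aa}, for almost every $x$
\begin{equation}\label{slope}
\E|\phi_K'(x)-f'(x)|\le C\sqrt{(1+x)/M}.
\end{equation}

\underline{Step 3}. Let $\varphi$ be Borel with $|\varphi|\le1$. For continuous piecewise $C^1$ functions $\phi$,
$$
\int_s^t\varphi(\phi(x))\phi'(x)\,dx=\int_{\phi(s)}^{\phi(t)}\varphi(u)\,du .
$$
This is the chain rule when $\varphi$ is continuous, and it extends to Borel $\varphi$ by the monotone class theorem. Applying it to $\phi_K$ and to $f$ gives, for $0\le s<t$,
\begin{equation}\label{cov}
\Big|\int_s^t\big(\varphi(\phi_K(x))-\varphi(f(x))\big)f'(x)\,dx\Big|\le3\int_0^t|\phi_K'(x)-f'(x)|\,dx .
\end{equation}
Let $\psi$ be the density of $X$ on $(0,\infty)$ and let $\eps>0$. Since $f'\ne0$ a.e., $\psi/f'\in L^1(|f'|dx)$. So there is a compactly supported step function $\chi$ with $\int|\psi-\chi f'|\le\eps$. The atom of $X$ at zero contributes equally to $\E\varphi(\phi_K(X))$ and $\E\varphi(f(X))$. As $X$ is independent of $\phi_K$, \eqref{slope} and \eqref{cov} give
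$$
\big|\E\varphi(\phi_K(X))-\E\varphi(f(X))\big|\le2\eps+C_\chi M^{-1/2},
$$
where $C_\chi$ does not depend on $\varphi$, $K$ or $M$. Substitute this in \eqref{interp}, then let $M\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{The optimal coupling}

Write $X_K=KH(\lambda_KW)$. Suppose first that $\lambda_K\to\lambda$. Start from \eqref{base} and apply Lemma \ref{lem:prop} $k$ times. By \eqref{Heq} and \eqref{dil} this gives $\dd(Z_{n_1},X_K)\le\gamma_k$. Since $k$ is arbitrary,
\begin{equation}\label{zero}
\dd(Z_{n_1},X_K)=0 .
\end{equation}
This holds without any restriction on $\lambda_K$. Otherwise there would be $\eps>0$ and $K_i\to\infty$ with $d_i(Z_{n_1},X_{K})>\eps$ at $K=K_i$. A subsequence on which $\lambda_{K_i}$ converges would then contradict what was just proved.

By \eqref{dil}, regularity of $H(\lambda W)$ and the Riemann-Lebesgue lemma, the law of $X_K$ modulo $M$, conditioned on $\{W>0\}$, converges weakly to the uniform law for every $M\in\mathbb N$. Since $Z_{n_1}$ is an integer, the case $M=1$ shows that under any coupling
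$$
\liminf_{K\to\infty}\P(K|R_K|>t)\ge(1-2t)\P(W>0).
$$
This proves (ii).

Now let $t<M$. If $|Z_{n_1}-X_K|\le t$, then $[Z_{n_1}/M]=[X_K/M]$ unless $X_K$ is positive and lies within $t$ of $M\mathbb Z$. The exceptional event has asymptotic probability at most $2t/M$. Hence \eqref{zero} implies
\begin{equation}\label{blocks}
\lim_{M\to\infty}\limsup_{K\to\infty}\tv\big([Z_{n_1}/M],[X_K/M]\big)=0 .
\end{equation}

We construct one coupling which works at all scales. At stage $i=0,1,\dots$, in each interval $[j2^i,(j+1)2^i)$, match as much as possible of the still unmatched mass that the laws of $Z_{n_1}$ and $X_K$ place there. All earlier matches lie within such intervals. So the mass left after stage $i$ is exactly $\tv([Z_{n_1}/2^i],[X_K/2^i])$, which tends to zero as $i\to\infty$ for fixed $K$. We obtain a coupling with
$$
\P\big(|Z_{n_1}-X_K|\ge2^i\big)\le\tv\big([Z_{n_1}/2^i],[X_K/2^i]\big)\quad\text{for all }i .
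$$
It extends to the processes $Z$ and $Y$ by conditional distributions. By \eqref{blocks}, $KR_K=O_\P(1)$, which proves (i).

\subsection{The aperiodic case}

We may assume that $\lambda_K\to\lambda$. Call a sequence of laws on $\mathbb Z_+$ \emph{flat} if, up to $o(1)$ in total variation, each is the sum of an atom of mass $q$ at zero and a measure $\omega_K$ with
$$
\sum_{i\in\mathbb Z}|\omega_K(i+1)-\omega_K(i)|\to0 .
$$
For fixed $M$, averaging such an $\omega_K$ over blocks of length $M$ changes it by $o(1)$ in total variation. Hence, if the laws of $Z_{n_1}$ and $[X_K]$ are both flat, then
$$
\tv\big(Z_{n_1},[X_K]\big)\le\tv\big([Z_{n_1}/M],[X_K/M]\big)+o(1),
$$
and (iii) follows from \eqref{blocks}. The laws of $[X_K]$ are flat by \eqref{dil}, regularity of $H(\lambda W)$ and continuity of translations in $L^1$.

It remains to treat $Z_{n_1}$. By Theorem \ref{thm:A}(i), $\overline Z_{n_1-1}\xrightarrow{d}H(\lambda W/\rho)$, and this limit has mass $q$ at zero. The monotone coupling gives $\P(Z_{n_1-1}=0)\ge\P(Y_{n_1-1}=0)\to q$. Thus $\P(Z_{n_1-1}=0)\to q$, and on the complementary event $\overline Z_{n_1-1}$ is tight in $(0,\infty)$. So it suffices to show that
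$$
\tv\big(S(z_K),S(z_K)+1\big)\to0\quad\text{whenever }z_K/K\to x>0 .
$$
By assumption, some convolution power $p(x)^{*r}$ charges two consecutive integers. By \eqref{lip}, for large $K$ the law $p(z_K/K)^{*r}$ gives each of them mass at least $\theta$, for some fixed $\theta>0$. Group the summands of $S(z_K)$ into blocks of length $r$ and extract a binomial part as in Lemma \ref{lem:step}. The distance above is then at most $\E(J+1)^{-1/2}$, where $J$ is binomial with parameters $[z_K/r]$ and $2\theta$. This tends to zero. \qed

\end{document}
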